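\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Quantization by capping the ends]{Geometric quantization of $b$-symplectic manifolds by capping the ends}
\author{Claude}
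\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braverman, Loizides and Song that the Atiyah-Patodi-Singer quantization of a compact $b$-symplectic manifold is a spin-c index, and that it commutes with reduction for actions of compact connected Lie groups with non-zero modular weights. The two sides of the singular hypersurface have the same cylindrical end, and a $2\times2$ rotation matrix shows that the difference of their indices does not depend on how this end is closed off. Closing it with a symplectic cut expresses the quantization as the difference of the quantizations of two compact symplectic orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$b$-symplectic} form on a manifold $M$ is a closed $2$-form $\omega$ which is symplectic away from a hypersurface $Z$ and has a non-degenerate simple pole along $Z$, see \cite{NT,GMP}. If $M$ is oriented, then $M\setminus Z=M_+\sqcup M_-$, where the symplectic orientation agrees with the given one on $M_+$ and disagrees with it on $M_-$.

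For Hamiltonian torus actions with non-zero modular weights, Guillemin, Miranda and Weitsman \cite{GMW} assembled the quantizations of the reduced spaces into a virtual representation, the \emph{formal quantization} of $M$. They found it to be finite dimensional and asked whether it is an index. Braverman, Loizides and Song \cite{BLS} showed that it is. They delete an $\epsilon$-neighborhood of $Z$ and define $Q_G(M,Z,\omega)\in R(G)$ as the index of an Atiyah-Patodi-Singer (APS) boundary value problem on what remains. They also construct a spin-c Dirac operator $\ti D$ on a closed manifold $\ti M\simeq M$. Their main result is the following.

\begin{theorem}[\cite{BLS}]\label{T:main}
Let $(M,Z,\omega)$ be a compact oriented $b$-symplectic manifold with a prequantized Hamiltonian action of a compact connected Lie group $G$, possibly trivial.
\begin{enumerate}
\item[(a)] $Q_G(M,Z,\omega)$ is independent of $\epsilon$ and equals $\ind_G(\ti D)$.
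\item[(b)] Suppose the modular weights are non-zero. Then for every dominant weight $\lambda$, the irreducible character $\chi_\lambda$ has multiplicity $Q(M_\lambda)$ in $Q_G(M,Z,\omega)$. In particular
\[
[Q_G(M,Z,\omega)]^G=Q(M_\red),
\]
and when $G$ is a torus, $Q_G(M,Z,\omega)$ is the formal quantization.
\end{enumerate}
\end{theorem}

Here $M_\lambda$ is the reduced space at $\lambda$, with the orientation inherited from $M$, and $M_\red=M_0$. These spaces are allowed to be singular.

In \cite{BLS}, part (a) comes from the splitting theorem for elliptic boundary value problems. For part (b) the boundary condition is deformed by the Kirwan vector field. An estimate in the style of Tian and Zhang \cite{TZ} shows that the invariant part of the index does not jump, and the deformed index is then computed by the theorem of Ma and Zhang \cite{MZ} on non-compact manifolds with proper moment map. Lin, Loizides, Sjamaar and Song \cite{LLSS} later used non-abelian localization to prove a $[Q,R]=0$ theorem for the spin-c index which allows normal crossings, and Haj Saeedi Sadegh \cite{HSS} treats poles of higher order. We do not consider these extensions.

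We deduce both parts from one elementary lemma. The manifolds $M_+$ and $M_-$ have the same cylindrical end. If this end is closed off in the same way on both, the difference of the two indices does not depend on the way chosen (Lemma \ref{L:caps}). We make three choices. The APS boundary condition gives $Q_G(M,Z,\omega)$. A mirror image of $M_-$ gives $\ind_G(\ti D)$. A symplectic cut by a central circle gives compact symplectic orbifolds $X_\pm$, and hence an identity of characters
\begin{equation}\label{E:difference}
Q_G(M,Z,\omega)=Q_G(X_+)-Q_G(X_-).
\end{equation}
The cut can be placed beyond any given level of the moment map. Part (b) therefore follows from the classical $[Q,R]=0$ theorem for \emph{compact} symplectic orbifolds \cite{Mei,MS}.

Apart from the Fredholm theory needed to define the indices, this classical theorem is the only result of index theory that we use. Some form of it is unavoidable, because Theorem \ref{T:main} implies it for all compact symplectic manifolds (Example \ref{X:sphere}). The passage from the compact case to the $b$-symplectic case is proved here in full. It needs no estimates, spectral flow or localization formula, and no index theory on non-compact spaces.

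The ingredients have a history. The closest precedent for \eqref{E:difference} is the analogous formula of Cannas da Silva, Guillemin and Woodward \cite{CGW} for folded symplectic manifolds whose fold is a circle bundle, see also \cite[Section 4]{CGP}. The symmetry between the two sides of $Z$ is the mechanism behind the finiteness theorem of \cite{GMW}. Lemma \ref{L:caps} is a variant of the relative index theorem of Gromov and Lawson \cite{GL}, and its proof by a matrix of cut-off functions is a known device, used for example by Bunke \cite{Bun}. Symplectic cutting is due to Lerman \cite{Ler}. It was applied to quantization in \cite{DGMW,Mei} and to formal quantization in \cite{Wei,Par}. What we add is the observation that the boundary condition of \cite{BLS} can be exchanged directly for a symplectic cut.

Section \ref{S:b} sets up notation and identifies the two ends. Section \ref{S:dirac} contains the definition of $Q_G(M,Z,\omega)$, the main lemma, and the proof of part (a). In Section \ref{S:qr} we prove \eqref{E:difference} and part (b).

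\section{$b$-symplectic manifolds and their ends}\label{S:b}

This section describes the data that enter the definition of the quantization, with the conventions of \cite{BLS}. Throughout, $G$ is a compact connected Lie group, $\g$ is its Lie algebra with an invariant inner product, and $\z$ is the center of $\g$. For $X\in\g$ we put $X_M(m)=\frac{d}{ds}\big|_{0}\exp(-sX)\cdot m$.

\subsection{Normal forms near $Z$}
Let $M$ be a closed oriented $G$-manifold and $Z\subset M$ an invariant compact hypersurface. The vector fields tangent to $Z$ are the sections of a vector bundle ${}^bTM$. Let $\omega$ be an invariant $b$-symplectic form, that is, a closed non-degenerate section of $\wedge^2({}^bT^*M)$.

The top power of $\omega$ has a simple pole along $Z$, so it changes sign there. Hence $Z$ has an invariant collar $C=Z\times(-1,1)$, with $G$ acting on the first factor, whose second coordinate $x$ is positive on $M_+$ and negative on $M_-$. We regard objects on $Z$ as objects on $C$ by pullback. On $C$ we have $\omega=\frac{dx}{x}\wedge\alpha+\beta$, where $\alpha\in\Omega^1(Z)$ is the residue of $\omega$ and $\beta$ is smooth. Both $\alpha$ and $\beta$ are closed and invariant.

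\begin{lemma}[cf.\ \cite{GMP}]\label{L:normal}
The collar can be chosen so that
\begin{equation}\label{E:normal}
\omega|_C=\frac{dx}{x}\wedge\alpha+\beta_Z,\qquad \beta_Z\in\Omega^2(Z).
\end{equation}
\end{lemma}

\begin{proof}
This is Moser's argument. Let $\beta_Z$ be the pullback of $\beta$ to $Z$. The radial homotopy operator gives an invariant $1$-form $\eta$, vanishing at the points of $Z$, with $d\eta=\beta-\beta_Z$. As a section of $\wedge^2({}^bT^*M)$, the form $d\eta$ vanishes along $Z$. Thus $\omega_s=\omega-(1-s)d\eta$ is non-degenerate near $Z$ for $0\le s\le1$. The invariant vector field $v_s$ defined by $\iota(v_s)\omega_s=-\eta$ is smooth and vanishes on $Z$, and its time one flow pulls $\omega$ back to $\omega_0$ near $Z$. Finally, multiplying $x$ by a constant restores the width of the collar without changing $dx/x$.
\end{proof}

Fix such a collar. Fix also an invariant $\omega$-compatible complex structure $J$ on ${}^bTM$ which is a \emph{product on $C$}. This means that $J$ is independent of $x$ on ${}^bTM|_C=\bR\, x\partial_x\oplus TZ$, and that the metric $g=\omega(\cdot,J\cdot)$ has the form $dx^2/x^2+g_Z$ there.

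Such a $J$ exists, after shrinking $C$ and rescaling $x$. Indeed, let $J(x\partial_x)$ be the vector field in $\ker\beta_Z$ on which $\alpha$ equals $1$, and use any invariant $\beta_Z$-compatible structure on $\ker\alpha$. An invariant compatible structure given near a closed invariant set always extends from that set: extend its metric invariantly and apply polar decomposition.

\subsection{Moment maps and prequantization}
The \emph{modular weight} $c\colon Z\to\g^*$ is given by $\pair{c}{X}=\alpha(X_M)$. Since $d\iota(X_M)\alpha=0$, it is locally constant. It is also equivariant, so its values are fixed by $G$ and annihilate $[\g,\g]$.

\begin{definition}
The action is \emph{Hamiltonian} if we are given an equivariant map $\mu\colon M\setminus Z\to\g^*$ with $d\pair{\mu}{X}=-\iota(X_M)\omega$, such that $\mu-\log|x|\,c$ extends smoothly across $Z$. It is \emph{prequantized} if we are also given an equivariant Hermitian line bundle $L\to M$ and an invariant Hermitian connection $\nabla^L$ over $M\setminus Z$, such that
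\[
\tfrac{\ii}{2\pi}(\nabla^L)^2=\omega,\qquad \mathcal L_X=\nabla^L_{X_M}+2\pi\ii\pair{\mu}{X},
\]
and such that $\nabla^0=\nabla^L+2\pi\ii\log|x|\,\alpha$ extends smoothly across $Z$. Here $\mathcal L_X$ is the action of $X\in\g$ on sections of $L$.
\end{definition}

From now on the action is Hamiltonian and prequantized.

\subsection{The common end}
\begin{lemma}\label{L:reflection}
The reflection $x\mapsto-x$ of $C\setminus Z$ preserves $\omega$, $J$ and $\mu$. It lifts to an equivariant unitary automorphism of $L$ which preserves $\nabla^L$.
\end{lemma}

\begin{proof}
For $\omega$ and $J$ this is clear. By \eqref{E:normal} we have $x\partial_x\mu=c$. So the smooth map $\mu_Z=\mu-\log|x|\,c$ on $C$ is independent of $x$, and $\mu$ is even in $x$. The curvature $-2\pi\ii\beta_Z$ of $\nabla^0$ has zero contraction with $\partial_x$. Parallel transport along $\partial_x$ therefore identifies $(L|_C,\nabla^0)$ equivariantly with the pullback of its restriction to $Z$. Under this identification $\nabla^L=\nabla^0-2\pi\ii\log|x|\,\alpha$ is even in $x$.
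\end{proof}

Put $t=\log|x|$. By the lemma, $C\cap M_+$ and $C\cap M_-$ are two copies of a single prequantized Hamiltonian $G$-manifold with compatible almost complex structure, namely
\begin{equation}\label{E:end}
E=Z\times(-\infty,0),\quad \omega=dt\wedge\alpha+\beta_Z,\quad \mu=\mu_Z+tc,\quad g=dt^2+g_Z.
\end{equation}
We view $E$ as a subset of both $M_+$ and $M_-$. The complements $M_\pm\setminus E$ are compact.

\section{Dirac operators and caps}\label{S:dirac}

In this section the modular weights are arbitrary.

\subsection{The Dolbeault-Dirac operator and the APS index}
On $M\setminus Z$ let $S=\wedge T^{*(0,1)}\otimes L=S^+\oplus S^-$, graded by the parity of the degree on \emph{both} $M_+$ and $M_-$. It is a Clifford module, with $\cl(v)^2=-|v|^2$. Let $D$ be the formally self-adjoint Dirac operator determined by $g$, $J$ and $\nabla^L$, and let $D^\pm$ be its restrictions to sections of $S^\pm$. On the two copies of $E$ it is given by the same expression
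\[
D=\cl(\partial_t)(\partial_t+A_t).
\]
Here $S|_E$ is pulled back from $Z$, and $A_t$ is an invariant self-adjoint elliptic operator on $Z$ which preserves the grading and anti-commutes with $\cl(\partial_t)$.

Let $0<\epsilon<1$ and $t_0=\log\epsilon$. Then $W_\pm=M_\pm\setminus\{t<t_0\}$ are compact manifolds with boundary $Z\times\{t_0\}$. We write $(D^+,W_\pm)_{\le0}$ for $D^+$ acting on the Sobolev $H^1$ sections over $W_\pm$ whose boundary values lie in the non-positive spectral subspace of $A_{t_0}$. We define $(D^-,W_\pm)_{<0}$ likewise, using the negative spectral subspace.

\begin{definition}[{\cite[Sections 3.2 and 4.2]{BLS}}]
The \emph{quantization} of $(M,Z,\omega)$ is
\[
Q_G(M,Z,\omega)=\ind_G(D^+,W_+)_{\le0}+\ind_G(D^-,W_-)_{<0}\in R(G).
\]
\end{definition}

The operator $D^-$ appears on $W_-$ because \cite{BLS} grades the spinors by the orientation of $M$. The definition rests on the basic properties of the APS problem \cite{APS,BB}: the operators $(D^+,W_\pm)_{\le0}$ and $(D^-,W_\pm)_{<0}$ are Fredholm and are adjoint to each other in $L^2$. Consequently
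\begin{equation}\label{E:APS}
Q_G(M,Z,\omega)=\ind_G(D^+,W_+)_{\le0}-\ind_G(D^+,W_-)_{\le0}.
\end{equation}
In this formula the boundary condition is the same in both terms.

\subsection{Changing the cap}
\begin{definition}
A \emph{cap} $K$ is obtained from $E$ by choosing $t_0<0$ and doing one of the following.
\begin{enumerate}
\item[(i)] Delete $\{t<t_0\}$ and impose the boundary condition of \eqref{E:APS}.
\item[(ii)] Replace $\{t\le t_0\}$ by a compact $G$-orbifold with boundary $Z\times\{t_0\}$, and extend the metric and the graded Hermitian Clifford module $S$ over it, smoothly and equivariantly.
\end{enumerate}
We write $M_\pm^K$ for the compact space obtained from $M_\pm$ by replacing $E$ with $K$.
\end{definition}

In case (i), let $\ind_G(M^K_\pm)$ be the index of $(D^+,W_\pm)_{\le0}$. In case (ii), $M^K_\pm$ is a closed orbifold. Any invariant Dirac operator $D^+\colon H^1\to L^2$ for its Clifford module is then Fredholm \cite{Kaw}, and $\ind_G(M_\pm^K)$ denotes its index.

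In both cases the inclusion $H^1\subset L^2$ is compact, by Rellich's lemma. An equivariant compact perturbation preserves the index on each isotypic component. Hence these indices do not change when an equivariant $L^2$-bounded operator is added to $D^+$.

\begin{lemma}\label{L:caps}
For every cap $K$,
\[
Q_G(M,Z,\omega)=\ind_G(M_+^K)-\ind_G(M_-^K).
\]
\end{lemma}

\begin{proof}
By \eqref{E:APS} this holds for one cap. So it suffices to show, for any two caps $K$ and $K'$, that
\[
Y=M_+^K\sqcup M_-^{K'}\qquad\text{and}\qquad Y'=M_+^{K'}\sqcup M_-^{K}
\]
have the same index. Choose $a<b<0$ with $a$ larger than the values of $t_0$ for both caps. Let $\theta(t)$ be a smooth function equal to $\pi/2$ for $t\le a$ and to $0$ for $t\ge b$. Extend it by $0$ over $M_\pm\setminus E$ and by $\pi/2$ over the attached pieces. Put $\phi=\cos\theta$ and $\psi=\sin\theta$.

A section multiplied by $\phi$ is supported in a region that does not depend on the cap. A section multiplied by $\psi$ is supported in the cap, which does not depend on the sign $\pm$. Extending such products by zero, we obtain an equivariant, grading preserving map from sections over $Y$ to sections over $Y'$:
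\[
U\begin{pmatrix}u\\ v\end{pmatrix}
=\begin{pmatrix}\phi&\psi\\-\psi&\phi\end{pmatrix}\begin{pmatrix}u\\ v\end{pmatrix}.
\]
In the same way the transposed matrix defines a map in the opposite direction, and this map is inverse to $U$ because $\phi^2+\psi^2=1$. Thus $U$ is an isomorphism on $L^2$ and on $H^1$.

Near the boundary, if there is one, $U(u,v)=(v,-u)$. So $U$ maps the domain of $D^+_Y$ onto the domain of $D^+_{Y'}$. The operators have the same principal symbol on the regions that we have identified. By the Leibniz rule, $D^+_{Y'}U-UD^+_Y$ therefore contains no derivatives, and it is bounded on $L^2$. Hence $U^{-1}D^+_{Y'}U$ and $D^+_Y$ have the same $G$-index.
\end{proof}

\subsection{The spin-c index}
Let $\gamma$ be the grading operator of $S$, and put $\tau=\gamma\cl(\partial_t)$ on $E$. Then $\tau$ is unitary and odd, and $\tau^2=1$. It commutes with $\cl(v)$ for $v\in TZ$ and anti-commutes with $\cl(\partial_t)$. Therefore, near $t=t_0$, the involution
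\[
\Phi(z,t,s)=(z,\,2t_0-t,\,\tau s),\qquad s\in S_z,
\]
is an odd equivariant isomorphism of Clifford modules covering an isometry.

Let $W_-^\op$ be $W_-$ with the grading of $S$ reversed. Gluing by $\Phi$ gives a closed manifold $\ti M=W_+\cup_\Phi W_-^\op$, diffeomorphic to $M$, with a graded spinor module. This is the spin-c structure of \cite[Section 3.3]{BLS}. Let $\ti D$ be any invariant Dirac operator for it.

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Lemma \ref{L:caps} for caps of type (i) says that $Q_G(M,Z,\omega)$ is independent of $\epsilon$. Now let $K$ be the cap obtained by attaching $W_-^\op$ by means of $\Phi$. Then $M_+^K=\ti M$, and $M_-^K$ is the double $W_-\cup_\Phi W_-^\op$.

Since $\Phi^2=1$, interchanging the two halves of the double respects the gluing. It defines an odd equivariant involution of the Clifford module, covering an isometry. By averaging, we may choose a self-adjoint Dirac operator which commutes with this involution. Its even and odd kernels are then isomorphic representations of $G$, so $\ind_G(M^K_-)=0$. Lemma \ref{L:caps} gives $Q_G(M,Z,\omega)=\ind_G(\ti D)$.
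\end{proof}

\section{Quantization commutes with reduction}\label{S:qr}

We first state the compact theorem. We then construct a symplectic cap, which reduces Theorem \ref{T:main}(b) to it.

\subsection{Reduced spaces and the compact case}
Let $X$ be a prequantized Hamiltonian $G$-orbifold, in the ordinary symplectic sense, with proper moment map $\mu$. For a dominant weight $\lambda$, the reduced space $X_\lambda=\mu^{-1}(G\lambda)/G$ is compact. Let $Q(X_\lambda)\in\bZ$ be the Riemann-Roch number of its prequantum bundle.

If $\lambda$ is a regular value, then $Q(X_\lambda)$ is the index of the Dolbeault-Dirac operator on a symplectic orbifold. In general it is defined by partial desingularization, or equivalently by shift desingularization \cite[Section 2.2]{MS}. It is additive over the components of $X$ and is zero if $X_\lambda$ is empty. By construction it depends only on the restriction of the data to a neighborhood of $\mu^{-1}(G\lambda)$.

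\begin{theorem}[Meinrenken \cite{Mei}, Meinrenken-Sjamaar {\cite[Theorem 2.9 and Corollary 2.11]{MS}}]\label{T:compact}
Let $X$ be a compact prequantized Hamiltonian $G$-orbifold, and let $Q_G(X)$ be the $G$-index of its Dolbeault-Dirac operator with coefficients in the prequantum bundle. Then $Q_G(X)=\sum_\lambda Q(X_\lambda)\chi_\lambda$.
\end{theorem}

\noindent\textbf{Assumption.} For the rest of the paper, $c\neq0$ on every component of $Z$.
\medskip

By \eqref{E:end}, $\mu$ is now proper on $M_\pm$. The reduced space $M_\lambda=(M_+)_\lambda\sqcup(M_-)_\lambda$ carries the orientation inherited from $M$, which is opposite to the symplectic one on the second piece. Its quantization is accordingly
\begin{equation}\label{E:reduced}
Q(M_\lambda)=Q((M_+)_\lambda)-Q((M_-)_\lambda).
\end{equation}
For a torus, the formal quantization of \cite{GMW} is $\sum_\lambda Q(M_\lambda)\chi_\lambda$, with these signs.

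\subsection{The symplectic cap}
The modular weight is non-zero and annihilates $[\g,\g]$, so it is non-zero on $\z$. The elements $\xi\in\z$ with $\exp\xi=1$ span $\z$. For each component of $Z$ we may therefore choose such a $\xi$ with $\pair{c}{\xi}>0$. Regard $\xi$ as a locally constant function on $E$. The invariant function
\[
h=\pair{\mu}{\xi}=\pair{\mu_Z}{\xi}+t\pair{c}{\xi}
\]
generates a circle action on $E$ which commutes with $G$. Let $N$ be any positive integer such that $h>-N$ on $\{t\ge-1\}$.

\begin{lemma}\label{L:cut}
There is a cap $K_N$ which is a prequantized Hamiltonian $G$-orbifold, and whose Clifford module is the Dolbeault module of a compatible almost complex structure, twisted by the prequantum bundle. It contains $\{h>-N\}\subset E$, with its symplectic form, moment map and prequantum data, as an invariant open subset. On the rest of $K_N$ one has $\pair{\mu}{\xi}=-N$.
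\end{lemma}

\begin{proof}
We take the symplectic cut \cite{Ler} of $E$ at $h=-N$. For $w\in\bC$ put $\rho=\pi|w|^2$ and $\vartheta=\arg(w)/2\pi$. Let $G$ act trivially on $\bC$. Then $E\times\bC$ is a prequantized Hamiltonian $G$-manifold, with symplectic form $\omega+d\rho\wedge d\vartheta$, moment map $\mu$, and connection $\nabla=\nabla^L-2\pi\ii\rho\,d\vartheta$ on the pullback of $L$.

The function $f=h+N-\rho$ generates an action of $\bR/\bZ$ commuting with $G$, with vector field $v=\xi_M-\partial_\vartheta$. Since $\partial_tf>0$, zero is a regular value of $f$. Hence
\[
K_N=f^{-1}(0)\big/(\bR/\bZ)
\]
is a Hamiltonian $G$-orbifold, with moment map induced by $\mu$. Because $\exp\xi=1$ and $N\in\bZ$, the operator
\[
\nabla_v+2\pi\ii f=\mathcal L_\xi-\partial_\vartheta+2\pi\ii N
\]
generates a lift of the circle action to $L$, which again commutes with $G$. Over $f^{-1}(0)$ this lift is horizontal. So $(L,\nabla)$ descends to a $G$-equivariant prequantization of $K_N$.

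The map $m\mapsto\big(m,\sqrt{(h(m)+N)/\pi}\,\big)$, defined on $\{h>-N\}$, is a $G$-equivariant cross-section for the free circle action on $f^{-1}(0)\cap\{w\ne0\}$. It pulls $d\vartheta$ back to zero. It therefore identifies $\{h>-N\}$ with $\{w\neq0\}\subset K_N$, preserving $\omega$, $\mu$, $L$ and $\nabla^L$. On $\{w=0\}$ we have $h=-N$.

On $f^{-1}(0)$ the inequality $h\ge-N$ bounds $t$ from below, and $\rho=h+N$ is then bounded as well. So $\{t\le-1\}\subset K_N$ is a compact orbifold with boundary $Z\times\{-1\}$. Extend $J$ from $\{t\ge-1\}$ to an invariant compatible almost complex structure on $K_N$. This makes $K_N$ a cap of type (ii), with $t_0=-1$.
\end{proof}

\subsection{Proof of $[Q,R]=0$}
Put $X_\pm=M_\pm^{K_N}$. These are compact prequantized Hamiltonian $G$-orbifolds, and $\ind_G(M_\pm^{K_N})=Q_G(X_\pm)$. Lemma \ref{L:caps} now gives \eqref{E:difference}.

\begin{corollary}\label{C:difference}
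$Q_G(M,Z,\omega)=Q_G(X_+)-Q_G(X_-)$ for all sufficiently large $N$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Given $\lambda$, fix $R>|\lambda|$ and take $N$ as in the corollary, with $N>R\max|\xi|$. In passing from $M_\pm$ to $X_\pm$ we have only removed or added points at which $\pair{\mu}{\xi}\le-N$, and at such points $|\mu|>R$. Thus $M_\pm$ and $X_\pm$ coincide on $\{|\mu|<R\}$, together with their symplectic forms, moment maps and prequantum data. It follows that $Q((X_\pm)_\lambda)=Q((M_\pm)_\lambda)$. By Corollary \ref{C:difference}, Theorem \ref{T:compact} and \eqref{E:reduced}, the multiplicity of $\chi_\lambda$ in $Q_G(M,Z,\omega)$ is
\[
Q((X_+)_\lambda)-Q((X_-)_\lambda)=Q(M_\lambda).\qedhere
\]
\end{proof}

\begin{example}\label{X:sphere}
Let the circle rotate $S^2$, with height $y\in[-1,1]$ and longitude $\vartheta\in\bR/\bZ$. Orient $S^2$ by $dy\wedge d\vartheta$ and put
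\[
\omega=\Big(\frac1y+\frac12\Big)dy\wedge d\vartheta,\qquad \mu=\log|y|+\frac{y-1}{2}.
\]
The modular weight is $1$, and the line bundle of degree one is a prequantization. The spaces $X_+$ and $X_-$ are spheres with moment images $[-N,0]$ and $[-N,-1]$. By Corollary \ref{C:difference}, the quantization is the trivial one-dimensional representation. The level set $\mu^{-1}(0)$ is the north pole.

Now let $X$ be any compact prequantized Hamiltonian $G$-manifold, and let $G\times S^1$ act on the $b$-symplectic manifold $X\times S^2$. By the same corollary its quantization is $Q_G(X)$, with $S^1$ acting trivially. Its reduced space at zero is $X_0$. So Theorem \ref{T:main}(b) contains the statement $[Q_G(X)]^G=Q(X_0)$, and any proof of it must either quote or reprove the compact theorem for manifolds.
\end{example}

\end{document}
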